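# Random digraphs are robustly Hamiltonian: a short proof from Hall's and Euler's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hefetz, Steger and Sudakov proved that for $p\gg \log n/\sqrt n$ the local resilience of the random digraph $\mathcal D(n,p)$ with respect to Hamiltonicity is $(1/2+o(1))np$. We give a proof of about two pages, valid for $p\gg\sqrt{\log n/n}$. It uses neither regularity nor absorbers. The only quoted results are Chernoff's bound, Hall's theorem and Euler's theorem.

## 1. Introduction

In $\mathcal D(n,p)$, each ordered pair of distinct vertices of $V=[n]$ is an arc independently with probability $p$. The *local resilience* $r(D)$ of a digraph $D$ with respect to Hamiltonicity is the least $r$ such that all directed Hamilton cycles can be destroyed by deleting at most $r$ outgoing and at most $r$ incoming arcs at each vertex. We write $f\gg g$ if $f/g\to\infty$, and "a.a.s." means with probability tending to $1$.

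**Theorem 1.** *Fix $\alpha>0$, let $\sqrt{\log n/n}\ll p\le 1$, and let $D\sim\mathcal D(n,p)$. Then a.a.s.*
$$(1/2-\alpha)np\le r(D)\le(1/2+\alpha)np .$$

### Previous results

- Hefetz, Steger and Sudakov [1] proved this for $p\gg\log n/\sqrt n$. They use the sparse regularity lemma, inheritance of regularity by small sets, Ghouila-Houri's theorem, and a random path that absorbs the leftover vertices.
- Ferber, Nenadov, Noever, Peter and Škorić [2] extended it to $p\gg\log^8n/n$. Theirs is the simplest earlier proof that I know. It covers most vertices by paths, joins these through a reservoir, and absorbs the rest of the reservoir. Its main work lies in an absorbing lemma and a connecting lemma for paths of logarithmic length with prescribed orientations.
- Montgomery [3] refined the absorbing method to prove the best possible result, a hitting-time version, which covers all $p\gg \log n/n$.

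### What is new

The contribution is the proof. Theorem 1 contains the main theorem of [1] at full strength, but it does not reach the sparser ranges of [2, 3].

We derive a single expansion property of random sets of size $m=\Theta(\log n/p)$. It gives both perfect matchings between such sets and paths of length four between any two vertices. Since $m$ is much smaller than the degrees, we can greedily place $m$ copies of $K_{2,2}$ and $3m$ short paths. The matchings then cover *all* remaining vertices, so there is no reservoir and nothing to absorb. An Euler circuit joins the pieces into a Hamilton cycle.

### Credit for ideas

Covering vertices by matchings between random sets, and rerouting the resulting paths through a network of switches, goes back to Häggkvist and Thomason [4]. DeBiasio [5] recently revisited their method for dense digraphs. Such matchings are also used in [2, 3].

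Bowtell, Montgomery, Müyesser and Pokrovskiy [6] showed that a chain of switches, which they call a *Hamilton router*, suffices to produce a single cycle. Müyesser [7] applied routers to regular undirected expanders, using matrix concentration and Haxell's theorem. Our ring of switches is a variant of their router. We verify it by the classical argument that the line digraph of an Eulerian digraph is Hamiltonian. I know of no earlier proof of Theorem 1 along these lines.

### Notation and tools

All paths are directed. We write $N^+(X)$ and $N^-(X)$ for the unions of the out-neighbourhoods and of the in-neighbourhoods of the vertices of $X$. We write $e_D(X,Y)$ for the number of arcs of $D$ with tail in $X$ and head in $Y$, where $X$ and $Y$ may overlap.

**Chernoff's bound** [8, Theorems 2.1 and 2.10]. If $Z$ is binomial or hypergeometric with mean $\mu\le M$, and $0<\varepsilon\le1$, then
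$$\Pr(|Z-\mu|\ge\varepsilon M)\le 2e^{-\varepsilon^2M/3}.\tag{1}$$

**Hall's theorem.** A bipartite graph with parts of equal size has a perfect matching if every subset $X$ of the first part has at least $|X|$ neighbours.

**Euler's theorem.** Suppose that a strongly connected directed multigraph, with loops allowed, has in-degree equal to out-degree at each vertex. Then it has a closed walk that uses every arc exactly once.

## 2. The proof

The main step is the following statement.

**Theorem 2.** *Fix $0<\varepsilon<1/6$, let $\sqrt{\log n/n}\ll p\le1$, and let $D\sim\mathcal D(n,p)$. Then a.a.s. every spanning subdigraph $G$ of $D$ with all in- and out-degrees at least $(1/2+3\varepsilon)np$ is Hamiltonian.*

Throughout, $n$ is large. Let $m$ be the least even integer with $\varepsilon^2mp\ge18\log n$. The assumption on $p$ gives
$$m=o(np)\qquad\text{and}\qquad \sqrt n=o(np).\tag{2}$$

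We need just one property of $D$:
$$e_D(X,Y)<(1/2+\varepsilon)mps\qquad\text{whenever } 1\le |X|=|Y|=s\le m/2.\tag{3}$$
For fixed $X$ and $Y$, the variable $e_D(X,Y)$ is binomial with mean at most $s^2p\le mps/2$. By (1) with $M=mps$, property (3) fails with probability at most $\sum_{s\ge1}n^{2s}\cdot2n^{-6s}=o(1)$.

Fix any $D$ satisfying (3) and any $G\subseteq D$ as in Theorem 2. From now on, neighbourhoods and paths are taken in $G$.

### 2.1 Layers

A *layer* is a set $U$ of $m$ vertices such that, for every nonempty $X\subseteq V$ and both choices of sign,
$$|N^\pm(X)\cap U|>\min\{|X|,\,m/2\}.$$

**Lemma 3.** *For every $F\subseteq V$ with $|F|\le18m$, the set $V\setminus F$ contains $\lfloor (n-|F|)/m\rfloor$ disjoint layers.*

*Proof.* Order $V\setminus F$ uniformly at random and cut off $\lfloor (n-|F|)/m\rfloor$ consecutive blocks of size $m$. By (2), every vertex of $V$ has at least $(1/2+2\varepsilon)np$ out-neighbours outside $F$. Its number of out-neighbours in a given block is therefore hypergeometric with mean $\mu\ge(1/2+2\varepsilon)mp$. By (1) with $M=\mu$, this number is at least
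$$(1-\varepsilon)\mu\ge(1/2+\varepsilon)mp$$
except with probability at most $2n^{-3}$. The same holds for in-neighbours. There are at most $2n^2$ choices of vertex, block and direction. So for some ordering, every vertex of $V$ has at least $(1/2+\varepsilon)mp$ out-neighbours and at least that many in-neighbours in every block.

We check that each block $U$ is then a layer. It suffices to consider sets $X$ of size $s$ with $1\le s\le m/2$. If $|N^+(X)\cap U|\le s$, extend $N^+(X)\cap U$ to a set $Y$ of size $s$. Then $e_D(X,Y)\ge(1/2+\varepsilon)mps$, contradicting (3). The argument for $N^-$ is symmetric. ∎

### 2.2 Matchings, short paths and switches

A *switch* consists of four distinct vertices, two *entries* and two *exits*, with an arc of $G$ from each entry to each exit.

**Lemma 4.** *Let $F\subseteq V$ with $|F|\le16m$.*

*(a) For any disjoint layers $U$ and $U'$, there is a perfect matching directed from $U$ to $U'$.*

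*(b) For any distinct $x,y\in F$ and any $\ell\in\{4,5\}$, there is a path of length $\ell$ from $x$ to $y$ whose interior avoids $F$.*

*(c) There is a switch disjoint from $F$.*

*Proof.* (a) If not, Hall's theorem gives $X\subseteq U$ with $|N^+(X)\cap U'|<|X|$. Since $U'$ is a layer, this forces $|N^+(X)\cap U'|>m/2$. Hence $Y=U'\setminus N^+(X)$ satisfies $m-|X|<|Y|<m/2$. Since $U$ is a layer,
$$|N^-(Y)\cap U|>|Y|>m-|X|.$$
Thus $N^-(Y)$ meets $X$, contradicting the definition of $Y$.

(b) By (2), we can choose disjoint sets $X\subseteq N^+(x)\setminus F$ and $Y\subseteq N^-(y)\setminus F$ of size $m/2$. Lemma 3 gives a layer $U$ disjoint from $F\cup X\cup Y$. Each of $N^+(X)$ and $N^-(Y)$ contains more than half of $U$, so they share a vertex $z\in U$. This gives a path
$$x\to x'\to z\to y'\to y\qquad\text{with }x'\in X,\ y'\in Y.$$
For $\ell=5$, first step from $x$ to an out-neighbour $x^*\notin F$. Then run the same argument with $x^*$ and $F\cup\{x^*\}$ in place of $x$ and $F$.

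(c) Let $n'=n-|F|$. By (2), the minimum out-degree $d$ of $G-F$ is at least $\sqrt n+1$, so $n'\binom d2>\binom{n'}2$. Hence some pair of vertices of $G-F$ has two common in-neighbours in $G-F$. These four vertices are distinct because $G$ has no loops. ∎

### 2.3 Proof of Theorem 2

Indices $i$ range over $\mathbb Z_m$. Let $t\in\{0,\dots,m-1\}$ be the remainder of $n$ modulo $m$.

**Step 1: build a ring of switches.** By Lemma 3, choose disjoint layers $A=\{a_i\}$ and $B=\{b_i\}$. By Lemma 4(c), choose one at a time $m$ disjoint switches $S_i$ outside $A\cup B$. Let $S_i$ have entries $u_i,u_i'$ and exits $v_i,v_i'$. By Lemma 4(b), choose one at a time the $3m$ paths
$$v_i'\rightsquigarrow u_{i+1}',\qquad v_i\rightsquigarrow a_i,\qquad b_i\rightsquigarrow u_i\qquad(i\in\mathbb Z_m),$$
each with its interior avoiding all vertices chosen before it. Give $t$ of these paths length $5$ and the others length $4$.

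The total number of vertices chosen is
$$2m+4m+9m+t=15m+t<16m,$$
so Lemma 4 applies at every stage, with $F$ the set of vertices chosen so far.

**Step 2: cover the rest.** The number of remaining vertices is $n-15m-t$, which is divisible by $m$. Lemma 3 therefore partitions them into layers $U_1,\dots,U_k$. Lemma 4(a) gives perfect matchings
$$A\to U_1\to\dots\to U_k\to B.$$
Their union consists of $m$ disjoint paths covering these layers. The path starting at $a_i$ ends at $b_{\pi(i)}$, where $\pi$ is some permutation of $\mathbb Z_m$. Extend it at both ends, using the paths from Step 1, to
$$Q_i:\quad v_i\rightsquigarrow a_i\rightsquigarrow b_{\pi(i)}\rightsquigarrow u_{\pi(i)}.$$
Let $R_i$ be the path $v_i'\rightsquigarrow u'_{i+1}$ from Step 1. The $2m$ paths $Q_i,R_i$ partition $V$. Each starts at an exit of a switch and ends at an entry of a switch.

**Step 3: take an Euler circuit.** Form a directed multigraph on $\mathbb Z_m$ with an arc $i\to\pi(i)$ for each $Q_i$ and an arc $i\to i+1$ for each $R_i$. All in- and out-degrees equal $2$, and the arcs $i\to i+1$ make it strongly connected. So it has an Euler circuit.

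This circuit orders the $2m$ paths cyclically so that, whenever a path ends at an entry of $S_i$, the next one starts at an exit of $S_i$. Every entry of $S_i$ sends an arc to every exit of $S_i$. The paths therefore join, in this order, into a Hamilton cycle of $G$. ∎

### 2.4 Proof of Theorem 1

We may assume $\alpha<1/2$. Put $\varepsilon=\alpha/7$, and fix a partition $V=V_1\cup V_2$ with $|V_1|=\lfloor n/2\rfloor$. The number of out-neighbours, or of in-neighbours, that a given vertex of $D$ has in a given part is binomial with mean $np/2+O(1)$. By (1) with $M=np$ and a union bound, a.a.s. all $4n$ of these numbers lie between $(1/2-2\varepsilon)np$ and $(1/2+2\varepsilon)np$.

For the upper bound, as in [1], delete all arcs from $V_1$ to $V_2$. This destroys every Hamilton cycle, so $r(D)\le(1/2+2\varepsilon)np\le(1/2+\alpha)np$.

For the lower bound, delete at most $(1/2-\alpha)np$ outgoing and at most $(1/2-\alpha)np$ incoming arcs at each vertex, in any way. All remaining in- and out-degrees are at least
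$$(1-4\varepsilon)np-(1/2-7\varepsilon)np=(1/2+3\varepsilon)np.$$
By Theorem 2, a.a.s. every digraph obtained in this way is Hamiltonian. Hence $r(D)\ge(1/2-\alpha)np$. ∎
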